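\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb F}
\newcommand{\softO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\mathfrak n}
\newcommand{\topc}{[\eps_1\cdots\eps_k]\,}

\title{Fast Circuit Sums in Characteristic Two\\
and Matroid Circuits Through Prescribed Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With a set $T$ of columns of a matrix we associate a polynomial $\Theta_T$
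that is nonzero exactly when a circuit of the column matroid contains $T$.
We show how to evaluate $\Theta_T$ at almost every point in two cases: for
every $T$ if the matrix is binary, and for $|T|=3$ over any field of
characteristic two.

This gives a randomized algorithm that finds a circuit through $k$ prescribed
elements of an $m$-element binary matroid in $2^km^{O(1)}$ time and polynomial
space. The problem was known to be fixed-parameter tractable for regular
matroids, and to be polynomial for binary matroids when $k\le3$. For $k=3$ we
obtain a randomized polynomial algorithm over every field of characteristic
two. We also solve \textsc{2-Disjoint Connected Subgraphs} with $k$ terminals
and $n$ vertices in randomized time $2^kn^{O(1)}$. The resulting general bound
of $2^{n/2}n^{O(1)}$ improves the bound $1.7804^nn^{O(1)}$ of Telle and
Villanger~\cite{TV13}.
\end{abstract}

\section{Introduction}
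\label{sec:intro}

By Cramer's rule, the maximal minors of a matrix describe its circuits, the
minimal linearly dependent sets of columns. Let $A$ be an $r\times m$ matrix of
rank $r\ge1$ over a field $\F$ of characteristic two, with columns indexed by
$E=\{1,\ldots,m\}$. A spanning set $S$ of $r+1$ columns contains a unique
circuit, and $t\in S$ lies in that circuit exactly when
$\det A_{S\setminus\{t\}}\ne0$. Hence a nonempty set $T\subseteq E$ lies in a
circuit if and only if the \emph{circuit sum}
\begin{equation}
  \Theta_T(x)=\sum_{\substack{T\subseteq S\subseteq E\\|S|=r+1}}
     \ \prod_{e\in S}x_e\prod_{t\in T}\det A_{S\setminus\{t\}}
  \label{eq:theta}
\end{equation}
is a nonzero polynomial. For $|T|=2$, the Cauchy--Binet formula evaluates this
sum. It does not apply to products of three or more minors.

Deciding whether a circuit contains $k$ given elements is the
\textsc{Spanning Circuit} problem. In a graph it asks for a cycle through $k$
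given edges, and Bj\"orklund, Husfeldt, and Taslaman~\cite{BHT12} solved it in
randomized time $2^km^{O(1)}$. Fomin, Golovach, Lokshtanov, and
Saurabh~\cite{FGLS19} formulated the problem for binary matroids and proved it
fixed-parameter tractable on the subclass of regular matroids. For general
binary matroids, a 1986 theorem of Seymour~\cite{Sey86} handles $k=3$. We know
of no published polynomial algorithm for four elements of a binary matroid.
Nor do we know of one for three elements over a general field of
characteristic two; see~\cite{Str11,GGW26}.

We evaluate the circuit sum in both settings. Our proofs use a
cancellation similar to one that Chen, Cui, Li, Miao, and Wang~\cite{CCLMW26} used to sum odd
permutation monomials in characteristic two. Let $\bar A$ be obtained by
squaring every entry of $A$, and put
\begin{equation}
  L(x)=A\diag(x)\bar A^\top,
  \qquad
  P(x)=\det L(x).
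  \label{eq:laplacian}
\end{equation}
The polynomial $P$ is nonzero. Below, $\omega>2$ is an exponent for matrix
multiplication, and $\softO$ hides factors polynomial in $k$ and $\log m$.

\begin{theorem}
\label{thm:algebra}
Let $x\in\F^m$ satisfy $P(x)\ne0$, and let $|T|=k\ge2$.
\begin{enumerate}
\item[(a)] If the entries of $A$ lie in $\F_2$, then $\Theta_T(x)$ and all the
values $\Theta_{T\cup\{e\}}(x)$, $e\notin T$, can be computed deterministically
with $\softO(mr^{\omega-1}+2^krm)$ field operations and polynomial space.
\item[(b)] If $k=3$, then for every $A$ the value $\Theta_T(x)$ can be computed
deterministically with $O(mr^{\omega-1})$ field operations.
\end{enumerate}
\end{theorem}

Evaluating at a random point gives our main result: \textsc{Spanning Circuit}
is randomized fixed-parameter tractable on all binary matroids, with the same
base $2$ as in graphs. For fixed $k$, the decision costs about as much as
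Gaussian elimination.

\begin{theorem}
\label{thm:binary}
Given a binary $r\times m$ matrix of rank $r$ and a set $T$ of $k\ge2$ columns,
one can decide whether a circuit contains $T$, and compute the union of all
such circuits, in $\softO(mr^{\omega-1}+2^krm)$ time and polynomial space.
Finding one such circuit costs a further factor $O(m)$. The success probability
is $1-O(m^{-3})$.
\end{theorem}

\begin{theorem}
\label{thm:three}
Given an $r\times m$ matrix of rank $r$ over any field of characteristic two,
one can decide whether a circuit contains three given columns with
$\softO(mr^{\omega-1})$ field operations. Finding one such circuit costs a
further factor $O(m)$. The success probability is $1-O(m^{-3})$.
\end{theorem}

In particular, Theorem~\ref{thm:three} gives polynomial time over $\F_{2^d}$
even when the field is part of the input.

The binary case also has a consequence for graphs. In \textsc{2-Disjoint
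Connected Subgraphs} we are given a connected simple graph and two disjoint
nonempty sets $Z_1,Z_2$ of terminals. We seek two vertex-disjoint connected
subgraphs, one containing $Z_1$ and the other containing $Z_2$.

\begin{theorem}
\label{thm:dcs}
\textsc{2-Disjoint Connected Subgraphs} with $n$ vertices and $k=|Z_1|+|Z_2|$
terminals can be solved in $2^kn^{O(1)}$ time, and also in $2^{n/2}n^{O(1)}$
time. Both algorithms use polynomial space and succeed with probability
$1-O(n^{-3})$.
\end{theorem}

In the last three theorems a positive answer is always correct. We do not
derandomize these algorithms. We also prove nothing about other
characteristics, or about four elements in a nonbinary matroid.

\subsection{Technical Overview}

\paragraph{Marked columns.}
Chen et al.\ mark two positions of a permutation and observe that the unmarked
positions contribute a determinant. For a matrix with two proportional rows,
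they complete the sum over distinct marked positions to a product of two sums.
One of these sums vanishes, so only the diagonal terms
remain~\cite[Lemma~4.1]{CCLMW26}. We arrange for a similar cancellation in a sum
over sets of columns. No vanishing factor is present at first. However, the
dependency carried by a circuit is orthogonal to the rows of $A$. We may
therefore add any combination of rows to the linear forms that we apply to it,
and we choose the combination that makes a factor vanish.

\paragraph{Binary matrices.}
We give every column a label in a ring where labels square to one, and weight
a circuit by the product of its labels. Multiplying the labels along a row of
$A$ by a common factor changes these weights in a known way. If the labels
satisfy one linear condition per row, then the cancellation above holds for any
number of marked columns, and the weighted sum collapses to $P(x)$. We reach
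such labels by $k$ correction steps, all of which use the same matrix
$L(x)^{-1}$. A sum over $\{0,1\}^k$ then isolates the circuits that contain all
prescribed elements.

\paragraph{Three elements over larger fields.}
With three distinct marked columns, the product of minors in
\eqref{eq:theta} is a $3\times3$ Vandermonde determinant. Each of its terms
contains the square of a linear form. In characteristic two, $r$ linear
conditions suffice to annihilate all such squares. The terms with repeated
marks then add up to a single sum over the columns.

\subsection{Related Work}

\paragraph{Circuits and connected subgraphs.}
Table~\ref{tab:results} compares the bounds. Gaven\v{c}iak, Kr\'al', and
Oum~\cite{GKO12} studied short circuits through two elements of a regular
matroid. Their algorithm and those of~\cite{FGLS19} rest on the decomposition
theorem for regular matroids. Minimizing the size of the circuit is NP-hard for
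binary matroids even without prescribed elements~\cite{Var97}, and we do not
attempt it. Strozecki~\cite{Str11} lists the three-element problem as open.
Geelen, Gerards, and Whittle~\cite{GGW26} recently showed that it is
intractable with a rank oracle, and they seek a structural characterization for
represented matroids. Theorem~\ref{thm:three} is an algorithm and does not
supply such a characterization. The same authors have announced a general
structure theory over fixed finite fields~\cite{GGW14}. We do not use it, and
we know of no single-exponential bound derived from it.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Input & Cost & Reference\\
\midrule
Circuit through $3$ elements
 & Binary & $m^{O(1)}$ & \cite{Sey86}; see \cite{GGW26}\\
 & Characteristic two & $\softO(mr^{\omega-1})^\dagger$
 & Theorem~\ref{thm:three}\\
\midrule
Circuit through $k$ elements
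 & Graphic & $2^km^{O(1)}\,{}^\dagger$ & \cite{BHT12}\\
 & Regular & $f(k)\,m^{O(1)}$ & \cite{FGLS19}\\
 & Binary & $2^km^{O(1)}\,{}^\dagger$ & Theorem~\ref{thm:binary}\\
\midrule
Two disjoint connected subgraphs
 & $k$ terminals & $f(k)\,n^{O(1)}$ & \cite{RS95}\\
 & $k$ terminals & $2^kn^{O(1)}\,{}^\dagger$ & Theorem~\ref{thm:dcs}\\
 & Any terminals & $1.933^nn^{O(1)}$ & \cite{CPPW14}\\
 & Any terminals & $1.7804^nn^{O(1)}$ & \cite{TV13}\\
 & Any terminals & $1.4143^nn^{O(1)}\,{}^\dagger$ & Theorem~\ref{thm:dcs}\\
\bottomrule
\end{tabular}
\caption{Earlier and new bounds. Randomized bounds carry the symbol $\dagger$.}
\label{tab:results}
\end{table}

\paragraph{Algebraic methods.}
We follow
\cite[Lemma~3.5]{CCLMW26} in extracting a coefficient by a Boolean sum, which
is inclusion--exclusion in characteristic two. Our ring of labels is the group
algebra used by Koutis~\cite{Kou08} and Williams~\cite{Wil09}.
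Wahlstr\"om~\cite{Wah13} detects cycles through prescribed vertices of a graph
by determinants. The expression of a weighted average of basic solutions
through one inverse matrix goes back to Kirchhoff; see Lyons~\cite{Lyo03} for
represented matroids. Proposition~\ref{prop:character} is a multiplicative
version of that fact. Its proof uses switching, as in the theory of signed
graphs, and the translation invariance of the Berezin integral~\cite{Ber66}.
We prove the forms of these facts that we need.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:binary}
and~\ref{sec:three} prove the two parts of Theorem~\ref{thm:algebra} and can be
read independently. Section~\ref{sec:circuits} derives
Theorems~\ref{thm:binary} and~\ref{thm:three}. Section~\ref{sec:parity} adds
parity constraints and proves Theorem~\ref{thm:dcs}.

\section{Preliminaries}
\label{sec:prelim}

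We work in commutative rings where $2=0$. Permanents and determinants therefore
agree, and a determinant does not depend on the order of its columns. The
columns of $A$ are $a_1,\ldots,a_m$, and $A_S$ is the submatrix with columns in
$S$. We write $x^S=\prod_{e\in S}x_e$. The coefficient of a monomial $\mu$ in
$H$ is $[\mu]H$. A matrix is \emph{binary} if its entries lie in $\F_2$.

\paragraph{Bases and circuits.}
We use elementary facts on column matroids~\cite{Oxl11}. Let $\mathcal B$ be
the family of bases, that is, the $r$-sets $B$ with $\det A_B\ne0$. For
$B\in\mathcal B$ and $b\in\F^r$, let $z_B(b)$ be the unique solution of $Az=b$
with $\supp z\subseteq B$. If $e\notin B$, then $\{e\}\cup\supp z_B(a_e)$ is
the unique circuit in $B\cup\{e\}$. Every circuit $C\ni e$ arises in this way,
by extending $C\setminus\{e\}$ to a basis.

For $|S|=r+1$, define $\zeta(S)\in\F^m$ by
$\zeta(S)_e=\det A_{S\setminus\{e\}}$ for $e\in S$, and $\zeta(S)_e=0$
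otherwise. Cramer's rule gives $A\zeta(S)=0$. If $A_S$ has rank less than $r$,
then $\zeta(S)=0$. Otherwise $\supp\zeta(S)$ is the unique circuit in $S$. In
this notation,
\begin{equation}
  \Theta_T(x)=\sum_{|S|=r+1}x^S\prod_{t\in T}\zeta(S)_t.
  \label{eq:theta-zeta}
\end{equation}

\paragraph{Linear algebra.}
Fix $2<\omega\le3$ such that square matrices of order $r$ can be multiplied
with $O(r^\omega)$ field operations. Forming $L(x)$, computing its determinant
and inverse, and finding a row basis of an $r\times m$ matrix each take
$O(mr^{\omega-1})$ operations~\cite{JPS13}. Squaring is a ring homomorphism, so
$\det\bar A_B=(\det A_B)^2$. The Cauchy--Binet formula now gives
\begin{equation}
  P(x)=\sum_{B\in\mathcal B}x^B(\det A_B)^3.
  \label{eq:P}
\end{equation}
Thus $P$ is a nonzero polynomial of degree $r$. For binary $A$ we have
$\bar A=A$ and $P(x)=\sum_{B\in\mathcal B}x^B$.

\paragraph{Square-zero variables.}
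Put $R=\F[\eps_1,\ldots,\eps_k]/(\eps_1^2,\ldots,\eps_k^2)$, and let $\nil$ be
the ideal generated by the $\eps_j$. Then $\nil^{k+1}=0$. Since squaring is
additive, every element of $\nil$ has square zero. Hence $U=1+\nil$ is a
multiplicative group in which every element has square one. For a vector $h$
over $U$ and a binary vector $z$ of the same length, put
$h^z=\prod_{e\in\supp z}h_e$. Then $h^{z+z'}=h^zh^{z'}$, where $z+z'$ is taken
over $\F_2$.

\paragraph{Random evaluation.}
Our algorithms draw weights from a fixed finite set $\Omega\subseteq\F$ with
$|\Omega|\ge m^5$. If $\F$ is too small, we replace it by an extension of
degree $O(\log m)$. This preserves the circuits, and the extension can be built
and used with polylogarithmic overhead~\cite{Sho90}. For binary inputs we take
$\Omega=\F=\F_{2^d}$ with $d=5\lceil\log_2(m+1)\rceil$.

\begin{lemma}[Schwartz~\cite{Sch80}, Zippel~\cite{Zip79}]
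\label{lem:sz}
A nonzero polynomial in $m$ variables of total degree at most $D$ vanishes on
at most a fraction $D/|\Omega|$ of $\Omega^m$.
\end{lemma}

\section{Fast Evaluation for Binary Matrices}
\label{sec:binary}

In this section $A$ is binary and $x\in\F^m$ is fixed. For labels $h\in U^m$
and a vector $b\in\F_2^r$, define
\begin{equation}
  \Psi_b(h)=\sum_{B\in\mathcal B}x^B\,h^{z_B(b)}\ \in R.
  \label{eq:psi}
\end{equation}
We determine $\Psi_b(h)$ for a special class of labels, reduce all labels to
that class, and finally read off the circuit sums as coefficients.

\subsection{Balanced Labels}

Call $h\in U^m$ \emph{balanced} if
\begin{equation}
  \sum_{e\in E}x_e(1+h_e)\,a_e=0\quad\text{in }R^r.
  \label{eq:balanced}
\end{equation}

\begin{lemma}
\label{lem:balanced}
If $h$ is balanced, then $\Psi_b(h)=P(x)$ for every $b\in\F_2^r$.
\end{lemma}

\begin{proof}
Work in $R'=R[\eta_1,\ldots,\eta_m]/(\eta_1^2,\ldots,\eta_m^2)$, a free
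$R$-module with basis $\{\eta^S:S\subseteq E\}$. Define
\[
  Y=\prod_{i=1}^r\Bigl(\sum_{e\in E}A_{i,e}x_e\eta_e\Bigr),
  \qquad
  Z=\sum_{\substack{z\in\F_2^m\\Az=b}}\
      \prod_{e\in\supp z}h_e\prod_{e\notin\supp z}(1+\eta_e).
\]
The element $Y$ is homogeneous of degree $r$. For $|S|=r$, its coefficient at
$\eta^S$ is $x^S$ times the permanent of $A_S$. That permanent equals
$\det A_S$, which is one for a basis and zero otherwise. Hence
\[
  Y=\sum_{B\in\mathcal B}x^B\eta^B.
\]
Fix $B\in\mathcal B$. The summand of $Z$ indexed by $z$ contributes to
$\eta^{E\setminus B}$ only if $\supp z\subseteq B$, which forces $z=z_B(b)$.
Its contribution is then $h^{z_B(b)}$. Therefore
\begin{equation}
  [\eta^E](YZ)=\Psi_b(h).
  \label{eq:before-shift}
\end{equation}

Now substitute $\eta_e\mapsto\eta_e+(1+h_e)$ for every $e$. The new elements
have square zero, so the substitution defines an $R$-algebra endomorphism of
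$R'$. It sends each $\eta^S$ to $\eta^S$ plus terms of lower degree in $\eta$.
Consequently it preserves the coefficient of $\eta^E$.

The $i$th factor of $Y$ changes by $\sum_eA_{i,e}x_e(1+h_e)$, which is zero by
\eqref{eq:balanced}. Thus $Y$ is fixed. The element $Z$ becomes
\[
  Z'=\sum_{\substack{z\in\F_2^m\\Az=b}}\
      \prod_{e\in\supp z}h_e\prod_{e\notin\supp z}(h_e+\eta_e).
\]
For $B\in\mathcal B$, again only $z=z_B(b)$ contributes to
$\eta^{E\setminus B}$. This time every $e\in B$ supplies the factor $h_e$,
whether or not it lies in $\supp z$. Together with \eqref{eq:before-shift},
this gives
\[
  \Psi_b(h)=[\eta^E](YZ')=\sum_{B\in\mathcal B}x^B\prod_{e\in B}h_e.
\]
The right side does not depend on $b$, so $\Psi_b(h)=\Psi_0(h)$. Finally,
$z_B(0)=0$ for all $B$, and hence $\Psi_0(h)=P(x)$.
\end{proof}

\subsection{Arbitrary Labels via Switching}

For $u\in U^r$, \emph{switching} by $u$ replaces each label $h_e$ by
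$h_eu^{a_e}$. The new labels are balanced exactly when the vector
\[
  \Lambda(u)=\sum_{e\in E}x_e\bigl(1+h_eu^{a_e}\bigr)a_e
\]
vanishes. Assume that $P(x)\ne0$, so that
$L=L(x)=\sum_ex_ea_ea_e^\top$ is invertible over $\F$.

\begin{lemma}
\label{lem:lifting}
Define $u_0=(1,\ldots,1)^\top$ and
\begin{equation}
  u_{j+1}=u_j+L^{-1}\Lambda(u_j).
  \label{eq:iteration}
\end{equation}
Then $u_k\in U^r$ and $\Lambda(u_k)=0$.
\end{lemma}

\begin{proof}
We show by induction that $u_j\in U^r$ and that the entries of $\Lambda(u_j)$
lie in $\nil^{j+1}$. This holds for $j=0$ because $1+h_e\in\nil$.

Suppose that it holds for $j$, and put $v=L^{-1}\Lambda(u_j)$. The entries of
$v$ lie in $\nil^{j+1}$, so $u_{j+1}\in U^r$. Expand the product
$h_e(u_j+v)^{a_e}$. Terms with two or more entries of $v$ lie in $\nil^{j+2}$.
In a term with one entry of $v$, all other factors are congruent to one modulo
$\nil$. Hence
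\[
  h_e(u_j+v)^{a_e}\equiv h_eu_j^{a_e}+a_e^\top v\pmod{\nil^{j+2}}.
\]
It follows that
$\Lambda(u_{j+1})\equiv\Lambda(u_j)+Lv=0\pmod{\nil^{j+2}}$.
This completes the induction, and $\nil^{k+1}=0$ gives the claim.
\end{proof}

\begin{proposition}
\label{prop:character}
If $P(x)\ne0$, then for every $h\in U^m$ the vector $u=u_k$ satisfies
\begin{equation}
  \Psi_b(h)=P(x)\,u^b\qquad\text{for all }b\in\F_2^r.
  \label{eq:character}
\end{equation}
\end{proposition}

\begin{proof}
Let $g_e=h_eu^{a_e}$. For every $z\in\F_2^m$ we have $g^z=h^zu^{Az}$. Since
$Az_B(b)=b$ for every basis $B$, this gives $\Psi_b(g)=u^b\Psi_b(h)$. The
labels $g$ are balanced by Lemma~\ref{lem:lifting}, so $\Psi_b(g)=P(x)$ by
Lemma~\ref{lem:balanced}. Multiply by $u^b$, whose square is one.
\end{proof}

\subsection{Coefficients via a Boolean Sum}

An element of $R$ has $2^k$ coefficients. We need only one of them, and can
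obtain it without storing the others. By a \emph{program} we mean a
straight-line program with inputs $\eps_1,\ldots,\eps_k$ that uses additions,
multiplications, and constants from $\F$.

\begin{proposition}
\label{prop:evaluate}
Suppose that $P(x)\ne0$, and that a program of length $s$ computes labels
$h\in U^m$ and an element $\theta\in R$. For any list of at most $m$ vectors
$b\in\F_2^r$, all the coefficients $\topc\theta\Psi_b(h)$ can be computed with
$\softO(mr^{\omega-1}+2^k(rm+s))$ field operations. The number of stored field
elements is polynomial in $m$, $k$, and $s$.
\end{proposition}

\begin{proof}
Compute $P(x)$ and $L^{-1}$ over $\F$. With these constants, one step of
\eqref{eq:iteration} takes $O(rm)$ additions and multiplications. Forming
$\theta P(x)u_k^b$ for all listed $b$ has the same cost. We thus have one
program of length $O((k+1)rm+s)$ whose outputs over $R$ are the elements
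$\theta\Psi_b(h)$, by Proposition~\ref{prop:character}.

Interpret this program over the polynomial ring $\F[\eps_1,\ldots,\eps_k]$, and
let $H$ be one of its outputs. Passing to $R$ does not change the coefficient
of $\eps_1\cdots\eps_k$. For a new variable $\tau$, we claim that
\begin{equation}
  \topc H=\sum_{\sigma\in\{0,1\}^k}[\tau^k]\,H(\sigma_1\tau,\ldots,\sigma_k\tau).
  \label{eq:boolean}
\end{equation}
Only monomials of total degree $k$ contribute on the right. A monomial that
omits exactly $c$ variables is counted $2^c$ times, so it cancels unless $c=0$.
The only monomial of degree $k$ with $c=0$ is $\eps_1\cdots\eps_k$, which proves
the claim.

For each $\sigma$ in turn, run the program over $\F[\tau]/(\tau^{k+1})$ and add
the coefficients of $\tau^k$ to running totals. A ring operation costs
$O((k+1)^2)$ field operations, and the storage is reused between runs.
\end{proof}

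\begin{proof}[Proof of Theorem~\ref{thm:algebra}(a)]
Consider first any nonempty set $T=\{t_1,\ldots,t_k\}$. Put
$h_{t_j}=1+\eps_j$, and put $h_e=1$ for $e\notin T$. Then $\topc h^z$ is one if
$T\subseteq\supp z$, and zero otherwise.

Let $e\notin T$ and $B\in\mathcal B$. If $e\in B$, then
$\supp z_B(a_e)=\{e\}$, which does not contain $T$. The bases with $e\notin B$
correspond, through $S=B\cup\{e\}$, to the $(r+1)$-sets with $\zeta(S)_e=1$.
For these sets, $\zeta(S)$ and $z_B(a_e)$ agree outside $e$. Therefore
\eqref{eq:theta-zeta} gives
\[
  \Theta_{T\cup\{e\}}(x)=x_e\,\topc\Psi_{a_e}(h).
\]
Proposition~\ref{prop:evaluate}, with $\theta=1$, computes these values for all
$e\notin T$ within the stated bounds. When $k\ge2$, a second application with
$T\setminus\{t_k\}$ in place of $T$ and with $e=t_k$ yields $\Theta_T(x)$.
\end{proof}

\section{An Explicit Formula for Three Elements}
\label{sec:three}

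We now allow arbitrary entries in $\F$, and again fix $x\in\F^m$. Call a vector
$\varphi\in\F^m$ \emph{harmonic} if $\bar A\diag(x)\varphi=0$. For a harmonic
vector and any linear form $\lambda(v)=\sum_pc_pv_p$ on $\F^r$, additivity of
squaring gives
\begin{equation}
  \sum_{i\in E}x_i\varphi_i\,\lambda(a_i)^2
  =\sum_{p=1}^rc_p^2\sum_{i\in E}A_{p,i}^2x_i\varphi_i=0.
  \label{eq:squares}
\end{equation}
This is the vanishing factor in the following computation.

\begin{lemma}
\label{lem:cubic}
If $\alpha,\beta,\gamma\in\F^m$ are harmonic, then
\begin{equation}
  \sum_{|S|=r+1}x^S
    \bigl(\alpha^\top\zeta(S)\bigr)
    \bigl(\beta^\top\zeta(S)\bigr)
    \bigl(\gamma^\top\zeta(S)\bigr)
  =P(x)\sum_{i\in E}x_i\alpha_i\beta_i\gamma_i.
  \label{eq:cubic}
\end{equation}
\end{lemma}

\begin{proof}
The left side equals $\sum_{i,j,l\in E}\alpha_i\beta_j\gamma_lW_{ijl}$, where
\[
  W_{ijl}=\sum_{|S|=r+1}x^S\,\zeta(S)_i\,\zeta(S)_j\,\zeta(S)_l.
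\]
Write $\Delta(I,i)$ and $\Delta(I,i,j)$ for the determinants obtained by
appending the indicated columns to $A_I$. They vanish if a column is repeated.
Split \eqref{eq:P} as $P(x)=P_i^++P_i^-$, where $P_i^+$ collects the bases that
contain $i$. We group the triples $(i,j,l)$ by their coincidences.

\emph{All three indices are equal.}
Substituting $B=S\setminus\{i\}$ gives $W_{iii}=x_iP_i^-$. These triples
contribute
\begin{equation}
  \sum_ix_i\alpha_i\beta_i\gamma_iP_i^-.
  \label{eq:all-equal}
\end{equation}

\emph{Exactly two indices are equal.}
For $l\ne i$, substituting $I=S\setminus\{i,l\}$ gives
\[
  W_{iil}=x_ix_l\sum_{|I|=r-1}x^I\,\Delta(I,l)^2\,\Delta(I,i).
\]
Here sets $I$ that contain $i$ or $l$ are harmless, since they contribute zero.
For fixed $I$, the determinant $\Delta(I,l)$ is a linear form in $a_l$. By
\eqref{eq:squares}, the sum of $x_l\gamma_l\Delta(I,l)^2$ over $l\ne i$ equals
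its missing term $x_i\gamma_i\Delta(I,i)^2$. Hence
\[
  \sum_{l\ne i}\gamma_lW_{iil}
  =x_i\gamma_i\sum_{|I|=r-1}x^Ix_i\,\Delta(I,i)^3
  =x_i\gamma_iP_i^+.
\]
The triples with $i=j\ne l$ therefore contribute
\begin{equation}
  \sum_ix_i\alpha_i\beta_i\gamma_iP_i^+.
  \label{eq:two-equal}
\end{equation}
By symmetry, each of the other two patterns contributes the same amount. As
$3=1$ in $\F$, the three patterns together contribute \eqref{eq:two-equal}.

\emph{The indices are distinct.}
If $r=1$, then $|S|=2$ and these triples contribute nothing. For $r\ge2$,
substituting $I=S\setminus\{i,j,l\}$ shows that their contribution is
\begin{equation}
  \sum_{|I|=r-2}x^I\sum_{i,j,l\in E}
     (x_i\alpha_i)(x_j\beta_j)(x_l\gamma_l)\,
     \Delta(I,j,l)\,\Delta(I,i,l)\,\Delta(I,i,j).
  \label{eq:distinct}
\end{equation}
We have dropped the restrictions on $i,j,l$, because the product of
determinants is zero when two indices coincide or one lies in $I$.

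Fix $I$. If $I$ is dependent, all the determinants vanish. Otherwise
$(v,w)\mapsto\det(A_I,v,w)$ is an alternating form that factors through the
two-dimensional quotient of $\F^r$ by the column space of $A_I$. So there are
linear forms $\lambda,\mu$ on $\F^r$ with
\[
  \Delta(I,i,j)=\lambda_i\mu_j+\mu_i\lambda_j,
  \qquad\text{where }\lambda_i=\lambda(a_i),\ \mu_i=\mu(a_i).
\]
The homogeneous Vandermonde identity gives
\[
  \Delta(I,j,l)\,\Delta(I,i,l)\,\Delta(I,i,j)
  =\det\begin{pmatrix}
     \lambda_i^2&\lambda_i\mu_i&\mu_i^2\\
     \lambda_j^2&\lambda_j\mu_j&\mu_j^2\\
     \lambda_l^2&\lambda_l\mu_l&\mu_l^2
   \end{pmatrix}.
\]
By linearity in each row, the three summations in \eqref{eq:distinct} can be
moved into the corresponding rows of this determinant. Its first column then
vanishes by \eqref{eq:squares}. Thus \eqref{eq:distinct} is zero.

Adding \eqref{eq:all-equal} and \eqref{eq:two-equal} proves the lemma.
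\end{proof}

It remains to replace the coordinate forms in \eqref{eq:theta-zeta} by harmonic
vectors. Assume that $P(x)\ne0$, and define the $m\times m$ matrix
\[
  N=I_m+\diag(x)\bar A^\top L(x)^{-1}A.
\]

\begin{proposition}
\label{prop:three}
For distinct $e,f,g\in E$,
\begin{equation}
  \Theta_{\{e,f,g\}}(x)=P(x)\sum_{i\in E}x_iN_{e,i}N_{f,i}N_{g,i}.
  \label{eq:three}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:laplacian},
\[
  N\diag(x)\bar A^\top
  =\diag(x)\bar A^\top+\diag(x)\bar A^\top L(x)^{-1}L(x)=0.
\]
Hence every row of $N$ is harmonic. Also $N\zeta(S)=\zeta(S)$, because
$A\zeta(S)=0$. Apply Lemma~\ref{lem:cubic} to rows $e,f,g$ of $N$. The left
side of \eqref{eq:cubic} is then the sum \eqref{eq:theta-zeta} for
$T=\{e,f,g\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}(b)]
Computing $P(x)$ and $L(x)^{-1}$ takes $O(mr^{\omega-1})$ operations. Each of
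the three required rows of $N$ then follows from two vector--matrix products,
at cost $O(rm)$. Now use \eqref{eq:three}.
\end{proof}

\section{Circuits Through Prescribed Elements and Their Union}
\label{sec:circuits}

\subsection{Detection and Extraction}

\begin{lemma}
\label{lem:nonzero}
For nonempty $T$, the polynomial $\Theta_T$ is nonzero if and only if some
circuit contains $T$. In that case its degree is $r+1\le m$.
\end{lemma}

\begin{proof}
Different sets $S$ give different monomials in \eqref{eq:theta-zeta}. The
coefficient of $x^S$ is nonzero exactly when $T\subseteq\supp\zeta(S)$. The
nonempty sets of the form $\supp\zeta(S)$ are precisely the circuits.
\end{proof}

We pass from detection to search by the usual deletion argument. It applies a
test to submatrices $A_{E'}$. Before each test we discard redundant rows, which
preserves the circuits. If the rank is zero, the circuits are the singletons
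and we inspect them directly. We keep the original set $\Omega$ in all tests.

\begin{lemma}
\label{lem:extract}
Let $\mathcal C$ be a family of circuits. Suppose that we can test whether a
set $E'\subseteq E$ includes a member of $\mathcal C$, with no false positives
and with false negatives of probability $O(m^{-4})$. Then $m+1$ tests suffice
to find a member of $\mathcal C$, or to report that there is none, with success
probability $1-O(m^{-3})$.
\end{lemma}

\begin{proof}
Test $E'=E$, and stop if the answer is negative. Otherwise consider each
$e\in E$ once, and remove it from $E'$ if the test accepts $E'\setminus\{e\}$.
Use fresh randomness in each test. With probability $1-O(m^{-3})$ all answers
are correct. The final set $E'$ then includes some $C\in\mathcal C$. Any
element of $E'\setminus C$ would have been removed when it was considered, so
$E'=C$. We return $E'$ only after checking that it is a circuit. Since $E'$
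always includes a member of $\mathcal C$, a returned set is always correct.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:binary} and~\ref{thm:three}]
Draw $x$ uniformly from $\Omega^m$. If $P(x)=0$, answer no. Otherwise compute
$\Theta_T(x)$ by the appropriate part of Theorem~\ref{thm:algebra}, and answer
yes exactly when it is nonzero.

By Lemma~\ref{lem:nonzero}, a positive answer is correct. If a circuit contains
$T$, then $P\Theta_T$ is a nonzero polynomial of degree at most $2m$. By
Lemma~\ref{lem:sz}, the answer is then wrong with probability at most
$2m^{-4}$. Lemma~\ref{lem:extract} gives the search algorithms; a set $E'$ that
does not include $T$ is rejected at once.

For the union in Theorem~\ref{thm:binary}, return the empty set after a
negative answer. After a positive answer, return
\[
  T\cup\{e\notin T:\Theta_{T\cup\{e\}}(x)\ne0\}.
\]
By Lemma~\ref{lem:nonzero}, this is correct unless $x$ is a root of a nonzero
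polynomial among $P$, $\Theta_T$, and the $\Theta_{T\cup\{e\}}$. There are at
most $m$ of these, each of degree at most $m$. The failure probability is
therefore at most $m^2/|\Omega|\le m^{-3}$.

The bounds on time and space come from Theorem~\ref{thm:algebra}. For a binary
input, each field operation takes time polynomial in $\log m$.
\end{proof}

\subsection{Dependence on the Number of Elements}

Any improvement of the base $2$ in Theorem~\ref{thm:binary} would carry over
to \textsc{Set Cover}.

\begin{proposition}
\label{prop:cover}
\textsc{Set Cover} on a universe of size $k$ reduces in polynomial time to
\textsc{Spanning Circuit} in a binary matroid with $k+1$ prescribed elements.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be a family of nonempty subsets of $\{1,\ldots,k\}$, and ask
for a cover by at most $\ell$ members, where $1\le\ell\le|\mathcal S|$. Start
with vertices $v_0,\ldots,v_\ell$. For each $i\ge1$ and each $S\in\mathcal S$,
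join $v_{i-1}$ to $v_i$ by a new chain with one link for each $j\in S$. This
link consists of two parallel edges, tagged with the zero vector and the $j$th
unit vector of $\F_2^k$.

A path from $v_0$ to $v_\ell$ chooses $\ell$ members of $\mathcal S$ and a
subset of each. If its tags sum to the all-ones vector, then the chosen members
form a cover. Conversely, a cover gives such a path, by assigning each $j$ to
exactly one of the chosen members.

Represent each edge by its incidence vector stacked on its tag. Add a column
$t_0$ for an edge $v_0v_\ell$ with tag zero. For $1\le j\le k$, add a column
$t_j$ with zero incidence part and the $j$th unit vector as its tag. For a set
$F$ of original edges, $F\cup\{t_0,\ldots,t_k\}$ is a circuit exactly when its
columns sum to zero and $F\cup\{t_1,\ldots,t_k\}$ is independent. This says
that $F$ is a forest, that its vertices of odd degree are $v_0$ and $v_\ell$,
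and that its tags sum to the all-ones vector. Such a forest is precisely a path
of the kind above.
\end{proof}

\section{Parity Constraints and Disjoint Connected Subgraphs}
\label{sec:parity}

Requiring a circuit to contain an element is the same as requiring it to meet
a singleton in an odd number of elements. Proposition~\ref{prop:evaluate}
handles arbitrary sets in place of singletons.

\begin{proposition}
\label{prop:parity}
Let $A$ be binary. Given $t\in E$, sets
$D_1,\ldots,D_k\subseteq E\setminus\{t\}$, and bits $\pi_1,\ldots,\pi_k$, one
can find a circuit $C\ni t$ with
\begin{equation}
  |C\cap D_j|\equiv\pi_j\pmod 2\qquad(1\le j\le k),
  \label{eq:parities}
\end{equation}
or report that none exists, in $2^k(m+k)^{O(1)}$ time and polynomial space.
The success probability is $1-O(m^{-3})$.
\end{proposition}

\begin{proof}
Delete column $t$ to obtain $A'$. If the rank drops, no circuit contains $t$.
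Otherwise let $\mathcal B$, $P$, and $\Psi$ refer to $A'$, and put $b=a_t$. The
circuits of $A$ through $t$ are the sets
\[
  C_B=\{t\}\cup\supp z_B(b),\qquad B\in\mathcal B.
\]
Choose
\[
  h_e=\prod_{j:\,e\in D_j}(1+\eps_j),
  \qquad
  \theta=\prod_{j=1}^k\bigl(1+(1+\pi_j)\eps_j\bigr).
\]
A program of length $O((k+1)m)$ computes these elements. If $c_j$ is the parity
of $|C_B\cap D_j|$, then $h^{z_B(b)}=\prod_j(1+c_j\eps_j)$. Hence
\[
  \topc\theta\,h^{z_B(b)}=\prod_{j=1}^k(1+\pi_j+c_j).
\]
This product is one if $C_B$ satisfies \eqref{eq:parities}, and zero otherwise.
Thus $Q(x)=\topc\theta\Psi_b(h)$ is the sum of the distinct monomials $x^B$ for
which $C_B$ is a solution.

Draw the weights uniformly from $\Omega$, and accept if $P(x)\ne0$ and
$Q(x)\ne0$. Proposition~\ref{prop:evaluate} computes $Q(x)$ whenever
$P(x)\ne0$. There are no false positives. If a solution exists, then $PQ$ is
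nonzero of degree $2r$, and the test fails with probability at most $2m^{-4}$.
Now apply Lemma~\ref{lem:extract}, rejecting every set $E'$ that omits $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dcs}]
Let $G$ be the input graph. Since $G$ is connected, any solution extends to a
partition $(V_1,V_2)$ of its vertices with $Z_i\subseteq V_i$ and with both
$G[V_i]$ connected. Indeed, while some vertex is unassigned, one such vertex
has an assigned neighbor and can join that neighbor's side. It therefore
suffices to look for a partition of this kind.

Choose $s_1\in Z_1$ and $s_2\in Z_2$. Obtain $G'$ by adding a new edge
$t=s_1s_2$, possibly parallel to an existing edge. Let the rows of $A$ be a
basis of the binary cycle space of $G'$. The kernel of $A$ is the cut space.
So the circuits of $A$ are the minimal nonempty cuts of $G'$, which are the
cuts whose two sides are both connected. The circuits through $t$ therefore
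correspond to the partitions $(V_1,V_2)$ with $s_i\in V_i$ and both $G[V_i]$
connected.

For each of the other $k-2$ terminals $v$, let $D_v$ be the edge set of a fixed
path from $s_1$ to $v$ in $G$. The cut meets $D_v$ in an even number of edges
if $v\in V_1$, and in an odd number if $v\in V_2$. Thus the conditions
$Z_i\subseteq V_i$ are $k-2$ constraints of the form \eqref{eq:parities}. The
number of columns satisfies $n\le m\le n^2$. Proposition~\ref{prop:parity}
gives time $2^kn^{O(1)}$, polynomial space, and success probability
$1-O(n^{-3})$.

For the second bound, use this algorithm when $k\le n/2$. When $k>n/2$, check
all $2^{n-k}<2^{n/2}$ ways of assigning the nonterminals to the two sides.
\end{proof}

\section*{AI methodology}
The results and the text of this paper were produced by an AI system (Claude,
Anthropic). The proofs have not been refereed or checked by a proof assistant.

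\begin{thebibliography}{CCLMW26}

\bibitem[Ber66]{Ber66}
F.~A. Berezin.
\emph{The Method of Second Quantization}.
Academic Press, 1966.

\bibitem[BHT12]{BHT12}
A.~Bj\"orklund, T.~Husfeldt, and N.~Taslaman.
Shortest cycle through specified elements.
In \emph{Proc.\ SODA}, 2012.

\bibitem[CCLMW26]{CCLMW26}
B.~Chen, B.~Cui, H.~Li, X.~Miao, and H.~Wang.
Fast odd-permutation sums in characteristic two and shortest even directed
cycles. arXiv:2609.12021, 2026.

\bibitem[CPPW14]{CPPW14}
M.~Cygan, M.~Pilipczuk, M.~Pilipczuk, and J.~O. Wojtaszczyk.
Solving the 2-disjoint connected subgraphs problem faster than $2^n$.
\emph{Algorithmica}, 70, 2014.

\bibitem[FGLS19]{FGLS19}
F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, and S.~Saurabh.
Spanning circuits in regular matroids.
\emph{ACM Trans.\ Algorithms}, 15, 2019. arXiv:1607.05516.

\bibitem[GGW14]{GGW14}
J.~Geelen, B.~Gerards, and G.~Whittle.
Solving Rota's conjecture.
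\emph{Notices Amer.\ Math.\ Soc.}, 61, 2014.

\bibitem[GGW26]{GGW26}
J.~Geelen, B.~Gerards, and G.~Whittle.
Triples in matroid circuits. arXiv:2611.20960, 2026.

\bibitem[GKO12]{GKO12}
T.~Gaven\v{c}iak, D.~Kr\'al', and S.~Oum.
Deciding first order properties of matroids.
In \emph{Proc.\ ICALP}, 2012. arXiv:1108.5457.

\bibitem[JPS13]{JPS13}
C.-P. Jeannerod, C.~Pernet, and A.~Storjohann.
Rank-profile revealing Gaussian elimination and the CUP matrix decomposition.
\emph{J.\ Symbolic Comput.}, 56, 2013.

\bibitem[Kou08]{Kou08}
I.~Koutis.
Faster algebraic algorithms for path and packing problems.
In \emph{Proc.\ ICALP}, 2008.

\bibitem[Lyo03]{Lyo03}
R.~Lyons.
Determinantal probability measures.
\emph{Publ.\ Math.\ IH\'ES}, 98, 2003.

\bibitem[Oxl11]{Oxl11}
J.~Oxley.
\emph{Matroid Theory}, second edition.
Oxford University Press, 2011.

\bibitem[RS95]{RS95}
N.~Robertson and P.~D. Seymour.
Graph minors. XIII. The disjoint paths problem.
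\emph{J.\ Combin.\ Theory Ser.\ B}, 63, 1995.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J.\ ACM}, 27, 1980.

\bibitem[Sey86]{Sey86}
P.~D. Seymour.
Triples in matroid circuits.
\emph{European J.\ Combin.}, 7, 1986.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Math.\ Comp.}, 54, 1990.

\bibitem[Str11]{Str11}
Y.~Strozecki.
Monadic second-order model-checking on decomposable matroids.
\emph{Discrete Appl.\ Math.}, 159, 2011. arXiv:0908.4499.

\bibitem[TV13]{TV13}
J.~A. Telle and Y.~Villanger.
Connecting terminals and 2-disjoint connected subgraphs.
In \emph{Proc.\ WG}, 2013. arXiv:1301.2506.

\bibitem[Var97]{Var97}
A.~Vardy.
The intractability of computing the minimum distance of a code.
\emph{IEEE Trans.\ Inform.\ Theory}, 43, 1997.

\bibitem[Wah13]{Wah13}
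M.~Wahlstr\"om.
Abusing the Tutte matrix: an algebraic instance compression for the
$K$-set-cycle problem.
In \emph{Proc.\ STACS}, 2013.

\bibitem[Wil09]{Wil09}
R.~Williams.
Finding paths of length $k$ in $O^*(2^k)$ time.
\emph{Inform.\ Process.\ Lett.}, 109, 2009.

\bibitem[Zip79]{Zip79}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{Proc.\ EUROSAM}, 1979.

\end{thebibliography}

\end{document}
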